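\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,bbm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbbm{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The variance in the Duffin--Schaeffer problem]{The maximal order of the Duffin--Schaeffer variance along arbitrary sets of denominators}
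\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11J83. Secondary: 11K60, 11N35}
\keywords{Metric number theory, Duffin--Schaeffer conjecture, Ramanujan sums, large sieve}

\begin{abstract}
Let $N(\alpha;Q)$ count the reduced fractions $a/q$ with $q\le Q$ and $|\alpha-a/q|<\psi(q)/q$, and let $\Psi(Q)$ be its mean over $\alpha\in[0,1]$. Suppose that $\psi:\N\to[0,1/2]$ is non-increasing on its support, which may be any set of integers. We prove that the variance of $N(\alpha;Q)$ is $O(\Psi(Q)(\log\log Q)^3)$, and that this order is attained for every large $Q$. In particular, the variance need not be $O(\Psi(Q))$, and the error term in the quantitative Duffin--Schaeffer theorem need not be $O(\Psi(Q)^{1/2})$ even in probability. The proof uses neither overlap estimates nor GCD graphs. Its main ingredient is a large sieve inequality for Ramanujan sums that holds in all ranges with no logarithmic loss.
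\end{abstract}

\maketitle

\section{Introduction}

Khintchine's theorem describes how well a typical real number can be approximated by fractions when the permitted error decreases with the denominator. Duffin and Schaeffer \cite{DS} showed that it fails for general error functions, and proposed to repair it by counting only reduced fractions. Given $\psi:\N\to[0,1/2]$, let
\[
N(\alpha;Q)=\#\Big\{(a,q)\in\Z\times\N:\ q\le Q,\ \gcd(a,q)=1,\ \Big|\alpha-\frac aq\Big|<\frac{\psi(q)}q\Big\}.
\]
For $\alpha$ uniformly distributed in $[0,1]$, the mean and the variance of this count are
\[
\Psi(Q)=2\sum_{q\le Q}\frac{\phi(q)\psi(q)}{q}
\qquad\text{and}\qquad
V(Q)=\int_0^1\big(N(\alpha;Q)-\Psi(Q)\big)^2\dee\alpha .
\]
Koukoulopoulos and Maynard \cite{KM} proved the conjecture of Duffin and Schaeffer that $N(\alpha;Q)\to\infty$ almost everywhere as soon as $\Psi(Q)\to\infty$. Aistleitner, Borda and Hauke \cite{ABH} upgraded this to an asymptotic formula, whose error term was reduced by Hauke, Vazquez Saez and Walker \cite{HVW}. Koukoulopoulos, Maynard and Yang \cite{KMY} obtained the error term $\Psi(Q)^{1/2+\eps}$ from the estimate
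\begin{equation}\label{eq:KMY}
V(Q)\le\Psi(Q)+O_\eps\big(\Psi(Q)^{1+\eps}\big).
\end{equation}
Vazquez \cite{Vazquez} gave another proof. For a recent application in which the $\eps$ in \eqref{eq:KMY} is an issue, see Hauke-Treuer and Munsch \cite{HM}.

What is hidden in this $\eps$? If different denominators behaved independently, we would have $V(Q)\le\Psi(Q)$. The example in \cite{KMY} showing that the exponent $1$ cannot be lowered has $V(Q)=\Psi(Q)+O(1)$. It is therefore natural to guess that $V(Q)\ll\Psi(Q)$ always holds. We show that this is false, and we find the true order of magnitude for approximation along an arbitrary increasing sequence of denominators.

We say that $\psi$ is \emph{non-increasing on its support} if $\psi(q)\ge\psi(r)$ whenever $q<r$ and $\psi(q)\ne0$. Nothing is assumed about the support. Khintchine's theorem already fails in this class \cite{CHPR}, and the class contains the functions $q^{-c}\un_\CS(q)$ that are used in \cite[Section 3]{KM} to explain the main difficulty of the Duffin--Schaeffer conjecture.

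\begin{theorem}\label{thm:upper}
Let $\psi:\N\to[0,1/2]$ be non-increasing on its support. For all $Q\ge16$ we have
\[
V(Q)\ll\Psi(Q)(\log\log Q)^3 ,
\]
with an absolute implied constant.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $Q$ there is a set $\CS\subseteq\N\cap[1,Q]$ such that $\psi=\frac14\un_\CS$ satisfies
\[
V(Q)\gg\Psi(Q)(\log\log Q)^3 .
\]
For these functions, $\Psi(Q)\to\infty$ as $Q\to\infty$.
\end{theorem}

These results should be compared with a theorem of G\'al \cite{Gal}, which implies that the variance of the \emph{unreduced} count is $O(n(\log\log n)^2)$ when $\psi$ is constant on a set of $n$ denominators. The large variance in Theorem \ref{thm:lower} can also be made visible at typical points $\alpha$.

\begin{corollary}\label{cor:CLT}
There are a set $\CS\subseteq\N$ and sequences $Q_j,\sigma_j$ with the following properties. For $\psi=\frac14\un_\CS$ we have $\Psi(Q_j)\to\infty$ and
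\[
\sigma_j^2\gg\Psi(Q_j)\big(\log\log\Psi(Q_j)\big)^3,
\]
and $(N(\alpha;Q_j)-\Psi(Q_j))/\sigma_j$ converges in distribution to a standard Gaussian.
\end{corollary}

Behind Theorem \ref{thm:upper} lies an inequality for the Ramanujan sums
\[
c_q(h)=\sum_{\substack{1\le a\le q\\ \gcd(a,q)=1}}e(ah/q)=\sum_{d|\gcd(q,h)}d\,\mu(q/d).
\]

\begin{theorem}\label{thm:sieve}
For all $H,Q\ge1$ and all complex numbers $a_q$, we have
\[
\sum_{1\le h\le H}\Big|\sum_{q\le Q}a_qc_q(h)\Big|^2\ll HQ\sum_{q\le Q}|a_q|^2 .
\]
\end{theorem}

The classical large sieve gives this only for $H\gg Q^2$. The inner sum is a general divisor sum of level $Q$. So Theorem \ref{thm:sieve} is a counterpart, for arbitrary coefficients, of the mean square estimates that Barban--Vehov and Graham \cite{Graham} proved beyond the square-root range for special sieve weights.

\begin{rem*}
Our argument applies to every $\psi$, at the price of a factor $W$ that measures the failure of monotonicity (see Theorem \ref{thm:general}). We have $W\ll1$, for instance, when $\psi$ is an arbitrary function supported in $[Q/2,Q]$. We have not been able to remove this factor, so the maximal order of the variance for unrestricted $\psi$ remains open. Note also that Theorem \ref{thm:upper} does not imply \eqref{eq:KMY}, which is stronger when $\Psi(Q)$ is at most a fixed power of $\log\log Q$.
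\end{rem*}

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$. The letter $p$ is reserved for primes, $\nu_p$ is the $p$-adic valuation, $\mu$ is the M\"obius function and $\lambda$ is Lebesgue measure. The unit mass at $\xi$ is $\delta_\xi$. An unadorned $\|\cdot\|$ is the $\ell^2$ norm or the associated operator norm. We use the following consequence of Ingham's theorem \cite{Ingham}: for large $x$,
\begin{equation}\label{eq:Ingham}
\#\{x<p\le x+h\}\gg h/\log x\qquad(x^{3/4}\le h\le x).
\end{equation}

\section{Proof outline}\label{sec:outline}

Let $\Delta_q=\psi(q)/q$, and let $\CA_q\subseteq\R/\Z$ be the union of the $\phi(q)$ disjoint open arcs of radius $\Delta_q$ centred at the reduced fractions $a/q$. Then $N(\alpha;Q)=\sum_{q\le Q}\un_{\CA_q}(\alpha)$, and Parseval's identity gives
\begin{equation}\label{eq:Parseval}
V(Q)=\frac{2}{\pi^2}\sum_{h\ge1}\Big|\sum_{q\le Q}c_q(h)\frac{\sin(2\pi h\Delta_q)}{h}\Big|^2 .
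\end{equation}
We sort the denominators by size and by radius. Put
\[
\CS_{i,j}=\{q\le Q:\ 2^i\le q<2^{i+1},\ 2^{-j-1}<\Delta_q\le2^{-j}\},
\qquad
W=\max_j\#\{i:\CS_{i,j}\ne\emptyset\}.
\]

\begin{theorem}\label{thm:general}
For every $\psi:\N\to[0,1/2]$ and $Q\ge16$, we have $V(Q)\ll W\,\Psi(Q)(\log\log Q)^3$.
\end{theorem}

If $\psi$ is non-increasing on its support and $q<r$ lie in the support, then $\Delta_r\le\Delta_q\cdot q/r$. Hence $W\le2$, and Theorem \ref{thm:upper} follows.

Theorem \ref{thm:sieve} deals with the contribution of $\CS_{i,j}$ to the frequencies $h\ll2^j$. Since the arcs have sharp endpoints, the frequencies $h\asymp2^jT$ with $T$ large also matter. The phase $e(h\Delta_q)$ is then essentially constant only on intervals of relative length $1/T$, and we need to know that a sum of Ramanujan sums cannot concentrate on such an interval.

\begin{proposition}[Short intervals]\label{prop:short}
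There is an absolute constant $c>0$ such that the following holds. Let $Q$ be large, $L=\log\log Q$, $1\le R\le Q$, $T\ge1$ and $H\ge2TR$. If $I\subseteq[H,2H]$ is an interval of length at most $H/T$, then
\[
\sum_{h\in I}\Big|\sum_{R\le q<2R}a_qc_q(h)\Big|^2\ll\beta(T)^2\,HL\sum_{R\le q<2R}\phi(q)|a_q|^2,
\qquad \beta(T)\coloneqq T^{-c/L}+\frac{\un_{T\le Q^4}}{\log Q},
\]
for all complex numbers $a_q$.
\end{proposition}

This explains the exponent $3$. One factor $L$ is the maximal order of $q/\phi(q)$. Moreover, about $L$ dyadic values of $T$ contribute. Each denominator thus feeds $L$ dyadic ranges of frequencies, and in each range $L$ different radii may add up in phase. This accounts for a further factor $L^2$.

To prove Theorem \ref{thm:sieve}, we enlarge the Gram matrix of the Ramanujan sums slightly, one prime at a time. After smoothing, the enlarged matrix at frequency $h$ and a second positive semi-definite matrix at the complementary frequency $qr/h$ add up to a \emph{diagonal} matrix. So no off-diagonal term has to be estimated. The reflection resembles the divisor switching in the asymptotic large sieve \cite{CIS}. The identity was suggested by the anticommutation relations in the boson--fermion correspondence \cite[Chapter 5]{Kac}, although nothing from that theory is used.

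For Proposition \ref{prop:short}, observe that one can pass from $h$ to $q\le h/T$ only by deleting prime factors of $h$. We show that a sequence supported on a short interval is close to one for which all deletions of large primes cancel. The small primes act through a unitary operator, and a moment estimate shows that they rarely change the size of $h$ by a factor as large as $T$.

For Theorem \ref{thm:lower}, we take a large box of smooth numbers, as G\'al did. On such a box the quadratic form \eqref{eq:Parseval} is almost diagonalised by completely multiplicative functions, a viewpoint familiar from work on GCD sums \cite{ABS,LR}. The small primes make $\phi(q)/q$ small, and we tune the values at the larger primes to bring all the radii into phase.

\section{Structure of the paper}

Section \ref{sec:deduction} reduces Theorem \ref{thm:general} to Theorem \ref{thm:sieve} and Proposition \ref{prop:short}. Theorem \ref{thm:sieve} is proved in Section \ref{sec:sieve}. Section \ref{sec:lemmas} contains three lemmas that separate the roles of small and large primes, and Section \ref{sec:short} combines them to prove Proposition \ref{prop:short}. Section \ref{sec:optimal}, which is independent of Sections \ref{sec:deduction}--\ref{sec:short}, proves Theorem \ref{thm:lower} and Corollary \ref{cor:CLT}.

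\section{Proof of Theorem \ref{thm:general} assuming Theorem \ref{thm:sieve} and Proposition \ref{prop:short}}\label{sec:deduction}

Since $V(Q)\le Q\Psi(Q)$, we may assume that $Q$ is large. Let $L=\log\log Q$, so that $q\ll L\phi(q)$ for $q\le2Q$. Set
\[
\Psi_{i,j}=\sum_{q\in\CS_{i,j}}2\phi(q)\Delta_q\asymp2^{-j}\sum_{q\in\CS_{i,j}}\phi(q),
\qquad
B_{i,j,m}^2=\sum_{2^m\le h<2^{m+1}}\Big|\sum_{q\in\CS_{i,j}}c_q(h)\frac{\sin(2\pi h\Delta_q)}h\Big|^2 .
\]

\medskip\noindent{\it Case 1:} $m<j$. We write
\[
\frac{\sin(2\pi h\Delta_q)}h=2\pi\int_0^{2^{-j}}\un_{x<\Delta_q}\cos(2\pi hx)\dee x .
\]
By Minkowski's inequality and Theorem \ref{thm:sieve},
\[
B_{i,j,m}^2\ll2^{-2j}\,2^m\,2^i\,\#\CS_{i,j}\ll2^{m-j}L\Psi_{i,j}.
\]

\medskip\noindent{\it Case 2:} $m\ge j$. Put $R=2^i$, $H=2^m$ and $T=2^{m-j}$. If $\CS_{i,j}\neq\emptyset$, then $j\ge i+1$ because $\psi\le1/2$, and so $H\ge2TR$. We split $[H,2H)$ into $T$ intervals $[h_0,h_0+2^j)$. On each of them,
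\[
e(\pm h\Delta_q)=e(\pm h_0\Delta_q)\sum_{n\ge0}\frac{(\pm2\pi\sqrt{-1})^n}{n!}\Big(\frac{h-h_0}{2^j}\Big)^n(2^j\Delta_q)^n .
\]
This separates $h$ from $q$, and the last two factors lie in $[0,1]$. We apply Minkowski's inequality in $n$ and Proposition \ref{prop:short} on each interval, which gives
\[
B_{i,j,m}^2\ll H^{-2}\cdot T\cdot\beta(T)^2HL\sum_{q\in\CS_{i,j}}\phi(q)\ll\beta(T)^2L\Psi_{i,j}.
\]

In both cases $B_{i,j,m}\ll b_{m-j}(L\Psi_{i,j})^{1/2}$, where $b_n=2^{n/2}$ for $n<0$ and $b_n=\beta(2^n)$ for $n\ge0$. We have $\sum_nb_n\ll L$. By \eqref{eq:Parseval} and the inequalities of Minkowski, Young and Cauchy--Schwarz,
\[
V(Q)\ll L\sum_m\Big(\sum_jb_{m-j}\sum_i\Psi_{i,j}^{1/2}\Big)^2\ll L^3\sum_j\Big(\sum_i\Psi_{i,j}^{1/2}\Big)^2\le WL^3\,\Psi(Q).
\]
This is Theorem \ref{thm:general}.\qed

\section{Proof of Theorem \ref{thm:sieve}}\label{sec:sieve}

For a prime $p$, define matrices of power series, indexed by $i,j\ge0$, by
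\[
G_p(u)_{i,j}=p^{-(i+j)/2}\sum_{l\ge0}c_{p^i}(p^l)c_{p^j}(p^l)\Big(\frac up\Big)^l,
\qquad K_p(u)=\Big(1-\frac up\Big)G_p(u).
\]
The coefficient of each power of $u$ in $G_p$ is positive semi-definite. Recall that $c_{p^i}(p^l)$ equals $\phi(p^i)$ if $l\ge i$, equals $-p^{i-1}$ if $l=i-1$, and vanishes otherwise. Writing $x=p^{-1/2}$ and summing the geometric series, we find that $K_p(u)_{0,0}=1$ and
\begin{equation}\label{eq:K}
\begin{split}
K_p(u)_{i,i}&=x^2u^{i-1}+(1-2x^2)u^i\qquad(i\ge1),\\
K_p(u)_{i,j}&=\frac{\phi(p^i)}{p^i}\,x^{j-i}u^{j-1}(u-1)\qquad(i<j).
\end{split}
\end{equation}

\begin{lemma}[A local majorant with two positivity properties]\label{lem:local}
For each $p$ there is a symmetric matrix $\widetilde K_p(u)$, whose entries are real Laurent series with absolutely summable coefficients, such that:
\begin{enumerate}[label=(\alph*)]
\item $\widetilde K_p-K_p$ is diagonal and has non-negative coefficients;
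\item in the matrix with entries $(1-w/p)^{-1}w^{i+j}\widetilde K_p(1/w)_{i,j}$, the coefficient of each power of $w$ is positive semi-definite;
\item $\widetilde K_p(1)$ is diagonal, with diagonal entries $1+O(p^{-3/2})$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(w)_{i,j}=w^{i+j}K_p(1/w)_{i,j}$. By \eqref{eq:K}, we have $M(w)_{0,0}=1$ and
\[
M(w)_{i,i}=w^i(1-2x^2+x^2w)\quad(i\ge1),\qquad M(w)_{i,j}=\frac{\phi(p^i)}{p^i}x^{j-i}w^i(1-w)\quad(i<j).
\]
Let $e_0,e_1,\dots$ be the standard basis vectors, and put
\[
g_0=e_0+xe_1+x^2e_2,\qquad g_l=-xe_{l-1}+(1-x^2)e_l+xe_{l+1}+x^2e_{l+2}\quad(l\ge1).
\]
We compare the two symmetric matrices
\[
M_1=\frac{M(w)}{1-x^2w}+x^2\sum_{i\ge1}w^{i-1}e_ie_i^{\mathsf T},
\qquad
M_2=\sum_{l\ge0}w^lg_lg_l^{\mathsf T}+x^2\sum_{i\ge1}w^{i+1}e_ie_i^{\mathsf T}.
\]
Measure the size of a power series by the sum of the absolute values of its coefficients. Up to $O(x^3)$, the $(i,j)$ entry of each of $M_1$ and $M_2$ is
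\[
\begin{cases}
1+x^2w&\text{if } i=j=0,\\
x^2w^{i-1}+(1-2x^2)w^i+2x^2w^{i+1}&\text{if } i=j\ge1,\\
x^{j-i}w^i(1-w)&\text{if } j-i\in\{1,2\}.
\end{cases}
\]
When $j\ge i+3$, both entries are $O(x^{j-i})$. So if $M_1-M_2=\sum_mE_mw^m$, then $\sum_{j,m}|(E_m)_{i,j}|\ll x^3$ uniformly in $i$. Let $\Delta(w)$ be the diagonal matrix with entries
\[
\Delta(w)_{i,i}=\un_{i\ge1}x^2w^{i-1}+\sum_mw^m\sum_j|(E_m)_{i,j}|,
\]
and define $\widetilde K_p(u)_{i,j}=u^{i+j}(M+\Delta)(1/u)_{i,j}$. Property (a) is clear. The coefficients of $M_2$ are positive semi-definite. Those of $(1-x^2w)^{-1}(M+\Delta)-M_2$ are symmetric and diagonally dominant with non-negative diagonal, so they are positive semi-definite too. This proves (b). Finally, $M(1)=\operatorname{diag}(1,1-x^2,1-x^2,\dots)$, which gives (c).
\end{proof}

Let $\mathfrak z=\sum_{n\ge1}n^{-1}\delta_{\log n}$. The next lemma smooths this measure into a symmetric step without destroying positivity.

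\begin{lemma}[A symmetric smoothing]\label{lem:smoothing}
There are a continuous function $\eta:\R\to(0,\infty)$ with $\eta(\xi)\ll e^{-|\xi|/2}$ and an even integrable function $\omega$ such that $(\mathfrak z*\eta)(\xi)=\int_{-\infty}^\xi\omega$ for all $\xi\in\R$.
\end{lemma}

\begin{proof}
Let $f_0(\xi)=\un_{\xi\ge0}\,\xi e^{-\xi}$. Then $(\mathfrak z*f_0)(\xi)=e^{-\xi}\sum_{n\le e^\xi}(\xi-\log n)=\int_{-\infty}^\xi f_1$, where $f_1$ vanishes for $\xi<0$ and
\[
f_1(\xi)=e^{-\xi}(n-n\xi+\log n!)\qquad\text{for }\log n\le\xi<\log(n+1).
\]
Since $(n+1)^n/n!=\prod_{j\le n}(1+1/j)^j\le e^n$, we have $f_1(\xi)>0$ for $\xi\ge0$. Stirling's formula gives $f_1(\xi)\ll(1+\xi)e^{-\xi}$. With $\check f_1(\xi)=f_1(-\xi)$, the functions $\eta=f_0*\check f_1$ and $\omega=f_1*\check f_1$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
By dyadic decomposition in both variables, the triangle inequality and the summation of geometric series, it is enough to show that
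\begin{equation}\label{eq:block}
\sum_{H\le h<2H}\frac1h\Big|\sum_{R\le q<2R}\frac{a_qc_q(h)}{\sqrt q}\Big|^2\ll\sum_{R\le q<2R}|a_q|^2
\end{equation}
for all $H,R\ge1$. All matrices below are indexed by the integers $q,r\in[R,2R)$.

We identify a Laurent series $\sum_lb_lu^l$ attached to the prime $p$ with the measure $\sum_lb_l\delta_{l\log p}$. Let $\kappa_{q,r}$ be the convolution over all $p$ of the measures $\widetilde K_p(u)_{\nu_p(q),\nu_p(r)}$. For $p\nmid qr$, the factor differs from $\delta_0$ by $O(p^{-3/2})$ in total variation, by parts (a) and (c) of Lemma \ref{lem:local}. So the convolution converges in total variation. By part (c),
\begin{equation}\label{eq:mass}
\kappa_{q,r}(\R)=0\quad(q\ne r),\qquad\kappa_{q,q}(\R)\ll1 .
\end{equation}
Let $\kappa'_{q,r}$ be the image of $\kappa_{q,r}$ under the reflection $\xi\mapsto\log(qr)-\xi$. Its factor at $p$ is $w^{i+j}\widetilde K_p(1/w)_{i,j}$, with $i=\nu_p(q)$ and $j=\nu_p(r)$. Define
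\[
P_{q,r}=\kappa_{q,r}*\mathfrak z*\eta,\qquad P'_{q,r}=\kappa'_{q,r}*\mathfrak z*\eta .
\]
We claim that for every $\xi$, in the positive semi-definite order,
\begin{equation}\label{eq:positive}
P(\xi)\succeq\sum_{h\ge1}\frac{\eta(\xi-\log h)}{h}\Big(\frac{c_q(h)c_r(h)}{\sqrt{qr}}\Big)_{q,r}
\qquad\text{and}\qquad P'(\xi)\succeq0 .
\end{equation}
Indeed, $\mathfrak z$ is the convolution of the measures $(1-u/p)^{-1}$. By Lemma \ref{lem:local}(a), the factor of $\kappa*\mathfrak z$ at $p$ is $G_p$ plus a series with positive semi-definite coefficients. By Lemma \ref{lem:local}(b), the factor of $\kappa'*\mathfrak z$ at $p$ has positive semi-definite coefficients. Entrywise products of positive semi-definite matrices are positive semi-definite, and $c_q(h)=\prod_pc_{p^{\nu_p(q)}}(p^{\nu_p(h)})$. This proves \eqref{eq:positive} when only the primes $p\le y$ are kept, for any $y\ge2R$, with $h$ then restricted to $y$-smooth integers. We let $y\to\infty$. This is permissible because $\eta$ decays exponentially and $\mathfrak z$ gives bounded mass to unit intervals.

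Since $\omega$ is even, Lemma \ref{lem:smoothing} gives
\[
P_{q,r}(\xi)=\int_{-\infty}^\xi\kappa_{q,r}*\omega,\qquad
P'_{q,r}(\log(qr)-\xi)=\int_\xi^\infty\kappa_{q,r}*\omega .
\]
We arrive at the key identity
\begin{equation}\label{eq:key}
P_{q,r}(\xi)+P'_{q,r}(\log(qr)-\xi)=\kappa_{q,r}(\R)\int_\R\omega .
\end{equation}
Let $\gamma$ be the indicator function of the interval of radius $2$ centred at $\log(H/R)$. Multiply \eqref{eq:key} by $a_q\overline{a_r}\,\gamma(\xi-\log q)\gamma(\xi-\log r)$, integrate over $\xi$, and sum over $q$ and $r$. By \eqref{eq:mass}, the right side contributes $O(\sum|a_q|^2)$. After the substitution $\xi\mapsto\log(qr)-\xi$, the term with $P'$ contributes
\[
\int_\R\sum_{q,r}a_q\gamma(\log q-\xi)\,\overline{a_r}\gamma(\log r-\xi)\,P'_{q,r}(\xi)\dee\xi\ge0 .
\]
Therefore, by \eqref{eq:positive},
\[
\int_\R\sum_{h\ge1}\frac{\eta(\xi-\log h)}h\Big|\sum_q\frac{a_qc_q(h)}{\sqrt q}\gamma(\xi-\log q)\Big|^2\dee\xi\ll\sum_q|a_q|^2 .
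\]
If $0\le\xi-\log H\le1$ and $H\le h<2H$, then $\gamma(\xi-\log q)=1$ for all $q\in[R,2R)$, and $\eta(\xi-\log h)\gg1$. This proves \eqref{eq:block}.
\end{proof}

\section{Lemmas on small and large primes}\label{sec:lemmas}

In this section $Q,R,T,H$ and $I$ are as in Proposition \ref{prop:short}, and $H\le Q^4$. Put
\[
k=\lceil10\log Q\rceil,\qquad z=k^{20},\qquad\text{so that}\quad\log z\asymp L .
\]
We write each integer as $n=n_1n_2$, where the prime factors of the \emph{smooth part} $n_1$ are at most $z$, and those of the \emph{rough part} $n_2$ exceed $z$.

Partition the primes above $z$ into the \emph{blocks} $J=\{p:ze^{\nu/k}<p\le ze^{(\nu+1)/k}\}$, where $\nu=0,1,\dots$. Call two integers \emph{equivalent} if they have the same smooth part and the same number of prime factors in each block, counted with multiplicity. The equivalence classes are finite. Let $\CN$ be the set of integers whose rough part is equivalent to an integer at most $2H$. It is a union of classes, and it is closed under taking divisors. If $n\in\CN$, then $n_2\le2eH$ and $n_2$ has at most $k$ prime factors. Equivalent elements of $\CN$ differ by a factor of at most $e$. Let $\CH$ be the space of finitely supported functions on $\CN$, with the $\ell^2$ norm, and let $\Pi$ denote restriction to $[R,2R)$.

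The matrix $C(q,h)=c_q(h)/\sqrt{qh}$ factors as $C(q_1,h_1)C(q_2,h_2)$. The second factor defines an operator
\[
(C_2F)(n_1q_2)=\sum_{h_2}C(q_2,h_2)F(n_1h_2).
\]
To describe the first factor, put
\[
O_p(i,l)=c_{p^i}(p^l)\Big(\frac{1-1/p}{\phi(p^i)p^l}\Big)^{1/2}\qquad(i,l\ge0).
\]
This equals $(\phi(p^i)(1-1/p)p^{-l})^{1/2}$ if $i\le l$, equals $-p^{-1/2}$ if $i=l+1$, and vanishes otherwise. In particular, $|O_p(i,l)|\le p^{-|i-l|/2}$. The rows of $O_p$ are orthonormal by \eqref{eq:K} with $u=1$, and the columns are orthonormal because $\sum_{i\le l}\phi(p^i)=p^l$. Hence $U=\bigotimes_{p\le z}O_p$, acting on the smooth part, is a unitary operator on $\ell^2(\N)$. It maps $\CH$ into itself, and
\begin{equation}\label{eq:factor}
(CF)(q)=D(q)\,(C_2UF)(q),\qquad D(q)^2=\frac{\phi(q_1)}{q_1}\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}.
\end{equation}
If $q<2R$, then $q_2/\phi(q_2)\ll1$, so that $qD(q)^2\ll L\phi(q)$.

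\begin{lemma}[The large primes act boundedly]\label{lem:C2}
If $F$ is supported on an interval $[Y,zY]$, then $\|\Pi C_2F\|\ll\|F\|$. For every $F\in\CH$, we have $\|\Pi C_2F\|\ll k^{1/2}\|F\|$.
\end{lemma}

\begin{proof}
Let $R',Y'>0$. Let $(a_q)$ be supported on the rough integers in $[R',2R')$, and put $f(h)=\sum_qa_qq^{-1/2}c_q(h)$. Then $f(h)=f(h_2)$. A rough integer $n\in[Y',zY']$ is the rough part of $nm$ for each $m\le zY'/n$, and there are at least $zY'/(2n)$ such $m$. So Theorem \ref{thm:sieve} gives
\[
\sum_{\substack{Y'\le n\le zY'\\ n\text{ rough}}}\frac{|f(n)|^2}n\le\frac2{zY'}\sum_{h\le zY'}|f(h)|^2\ll\sum_q|a_q|^2 .
\]
The first claim follows by applying the dual inequality for each fixed smooth part $n_1$, with $R'=R/n_1$ and $Y'=Y/n_1$. For the second, we cover $[1,2eH]$ by at most $k$ intervals $[Y',zY']$ and use the Cauchy--Schwarz inequality.
\end{proof}

Define $(S_vF)(n)=F(vn)$. The divisor sum formula for $c_q(h)$ shows that $C_2=MZ$, where
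\[
Z=\sum_{v\text{ rough}}\frac{S_v}{\sqrt v},\qquad(MF)(q)=\sum_{\substack{u|q\\ u\text{ rough}}}\frac{\mu(u)}{\sqrt u}F(q/u).
\]
For a block $J$, let $A_J=\sum_{p\in J}p^{-1/2}S_p$, and set
\[
\CK=\{F\in\CH:\ A_JF=0\text{ for every block }J\}.
\]
Since $U$ commutes with each $A_J$, we have $U\CK\subseteq\CK$. Moreover, $A_J$ sends functions supported on distinct classes to functions supported on distinct classes. So $\CK$ is also stable under restriction to any union of classes.

\begin{lemma}[Deletions of large primes cancel]\label{lem:large}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $F\in\CK$, then $\|\Pi(C_2F-MF)\|\ll kz^{-1/2}\|F\|$.
\item If $T\ge z$ and $G$ is supported on $I$, then there is $G'\in\CK$ with $\|G-G'\|\ll k^{3/2}z^{-1/2}\|G\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\CH$ we have $Z=\prod_{p>z}(1-p^{-1/2}S_p)^{-1}=e^Ae^B$, where
\[
A=\sum_JA_J,\qquad B=\sum_{p>z}\sum_{m\ge2}\frac{S_{p^m}}{mp^{m/2}} .
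\]
These operators commute, and all the series terminate when applied to an element of $\CH$. By the Cauchy--Schwarz inequality, $|BF(n)|^2\ll z^{-1}\sum_{p>z,\,m\ge2}|F(p^mn)|^2$. Summing over $n$ gives $\|B\|\ll(k/z)^{1/2}$ on $\CH$. If $F\in\CK$, then $Ze^{-B}F=e^AF=F$. Hence $C_2F-MF=C_2(1-e^{-B})F$, and Lemma \ref{lem:C2} completes the proof of (a).

(b) Let $P_J$ be the orthogonal projection onto the kernel of $A_J$. It acts only on the part of an integer composed of primes in $J$, and it preserves the space of functions on each class. So the $P_J$ commute, and $G'=\prod_JP_JG$ lies in $\CK$. Only blocks containing a prime at most $2eH$ play a role.

We have $S_pS_p^*=1$, and $S_p^*S_p$ is multiplication by $\un_{p|n}$. Also, $S_p$ commutes with $S_{p'}^*$ when $p\ne p'$. Therefore $A_JA_J^*-A_J^*A_J$ is multiplication by $\sum_{p\in J,\,p\nmid n}1/p$. By \eqref{eq:Ingham}, we have $\sum_{p\in J}1/p\gg k^{-2}$, while the primes dividing $n\in\CN$ contribute at most $k/z$. Hence the eigenvalues of $A_JA_J^*$ on each class in $\CN$ are $\gg k^{-2}$. The same then holds for the non-zero eigenvalues of $A_J^*A_J$, and so
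\[
\|G-G'\|^2\le\sum_J\|(1-P_J)G\|^2\ll k^2\sum_J\|A_JG\|^2 .
\]
For a given $n$, there are at most $1+H/(Tn)$ primes $p>z$ with $pn\in I$, and each is at least $\max(z,H/n)$. Their reciprocals thus sum to at most $1/z+1/T\le2/z$. By the Cauchy--Schwarz inequality,
\[
\sum_J\|A_JG\|^2\le\frac2z\sum_n\sum_{p>z}|G(pn)|^2\le\frac{2k}z\|G\|^2 ,
\]
which proves (b).
\end{proof}

\begin{lemma}[The small primes rarely change the size]\label{lem:small}
Let $m\in\N$ satisfy $z^{16m}\le T$. If $G$ is supported on $I$, then
\[
\Big(\sum_n|\log(n/H)|^{2m}|(UG)(n)|^2\Big)^{1/2}\ll m!\,(\log z)^m\|G\| ,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For complex $s$ with $|s|\le1/\log z$, let $\Gamma(s)$ be multiplication by $n^s$, and let $E(s)=U^*\Gamma(s)U\Gamma(-s)$. This is the tensor product over $p\le z$ of the matrices
\[
E_p(s)(j,l)=\sum_iO_p(i,j)O_p(i,l)p^{s(i-l)} .
\]
We have $E_p(0)=1$ and $p^{|s|}\le\min(e,p^{1/10})$. Hence, uniformly in $l$,
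\begin{equation}\label{eq:entries}
\begin{split}
|E_p(s)(l+d,l)-\un_{d=0}|&\le|s|\log p\sum_{b\ne0}|b|\,p^{|sb|-(|b|+|b-d|)/2}\\
&\ll|s|\log p\cdot\begin{cases}p^{-1}&\text{if }d=0,\\ p^{-1/2-(|d|-1)/3}&\text{if }d\ne0.\end{cases}
\end{split}
\end{equation}
Decompose $E(s)=\sum_\rho E_\rho(s)$, where $\rho$ runs over the positive rationals and $E_\rho(s)$ consists of the entries of $E(s)$ in the positions $(\rho n,n)$. The norm of $E_\rho(s)$ is the supremum of the moduli of these entries. For $\rho=a/b$ in lowest terms, put $\operatorname{ht}(\rho)=ab$. By \eqref{eq:entries} and the estimates of Mertens and Chebyshev,
\begin{align*}
\sum_\rho\|E_\rho(s)\|^2&\le\prod_{p\le z}\Big(1+O\Big(\frac{|s|\log p}p\Big)\Big)\ll1&&(|s|\le1/\log z),\\
\sum_\rho\|E_\rho(s)\|\operatorname{ht}(\rho)^{1/4}&\le\prod_{p\le z}\big(1+O(|s|\log p)\big)\ll1&&(|s|\le1/z).
\end{align*}
Write $E=E^\flat+E^\sharp$, where $E^\flat$ collects the terms with $\operatorname{ht}(\rho)\le T^{1/4}$. The ratio of two distinct such rationals, larger over smaller, is at least $1+T^{-1/2}$. So the corresponding intervals $\rho I$ are disjoint. With $G_s(n)=(n/H)^sG(n)$, we obtain
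\[
\|E^\flat(s)G_s\|\ll\|G\|\quad(|s|\le1/\log z),\qquad
\|E^\sharp(s)G_s\|\ll T^{-1/16}\|G\|\quad(|s|\le1/z).
\]
By Cauchy's inequalities, the $m$-th derivative of $E(s)G_s$ at $s=0$ has norm
\[
\ll m!\big((\log z)^m+z^mT^{-1/16}\big)\|G\|\ll m!\,(\log z)^m\|G\|.
\]
Since $(UE(s)G_s)(n)=(n/H)^s(UG)(n)$ and $U$ is unitary, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prop:short}}\label{sec:short}

We first dispose of two easy cases. If $T<z^{40}$, then $\beta(T)\gg1$, and the claim follows from Theorem \ref{thm:sieve} and the bound $R\ll L\phi(q)$. If $H>Q^4$, we use the dual form of the classical large sieve \cite{Montgomery} for the fractions with denominators below $2R$. It bounds the left side by
\[
\ll\Big(\frac HT+R^2\Big)\sum_q\phi(q)|a_q|^2\ll\frac H{\sqrt T}\sum_q\phi(q)|a_q|^2,
\]
which is sufficient.

Assume from now on that $T\ge z^{40}$ and $H\le Q^4$, so that $T\le Q^4$. By duality, \eqref{eq:factor} and the bound $qD(q)^2\ll L\phi(q)$, it suffices to show that
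\begin{equation}\label{eq:goal}
\|\Pi C_2UG\|\ll\beta(T)
\end{equation}
for every $G$ supported on $I$ with $\|G\|=1$.

Take $G'$ as in Lemma \ref{lem:large}(b), and put $F=UG$ and $F'=UG'$. Let $F_0$ and $F_0'$ be the restrictions of $F$ and $F'$ to the union of the classes in $\CN$ that meet $[1,2R)$. Then $F',F_0'\in\CK$. Since $(MF')(q)$ involves only divisors of $q$, we have $\Pi M(F'-F_0')=0$. Hence Lemma \ref{lem:large}(a) gives $\|\Pi C_2(F'-F_0')\|\ll kz^{-1/2}$. The functions $F-F_0$ and $F'-F_0'$ differ by at most $\|G-G'\|$ in norm. So Lemma \ref{lem:C2} yields
\begin{equation}\label{eq:truncate}
\|\Pi C_2(F-F_0)\|\ll k^2z^{-1/2}\ll1/\log Q .
\end{equation}

The function $F_0$ is supported on $n<2eR\le Y\coloneqq eH/T$. Let $m=\lfloor\log T/(20\log z)\rfloor\ge2$. For $j\ge0$ and $Yz^{-j-1}\le n<Yz^{-j}$, we have
\[
|\log(n/H)|\ge\log T-1+j\log z\ge(19m+j)\log z .
\]
We apply Lemma \ref{lem:C2} to each of these ranges of $n$, and then Lemma \ref{lem:small}. This gives
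\[
\|\Pi C_2F_0\|\ll\sum_{j\ge0}\frac{m!}{(19m+j)^m}\ll19^{-m}\ll T^{-1/(20\log z)} .
\]
As $\log z\asymp L$, this and \eqref{eq:truncate} prove \eqref{eq:goal}. The proofs of Proposition \ref{prop:short} and of Theorems \ref{thm:general} and \ref{thm:upper} are now complete.\qed

\section{Optimality of the exponent $3$ in Theorem \ref{thm:upper}}\label{sec:optimal}

Let $s(x)=\sin(\pi x/2)$ and let $y$ be large. In this section $u$ and $v$ run over the $y$-smooth integers, and $X$ denotes a completely multiplicative function of modulus $1$ on these integers. Define the absolutely convergent sum
\[
\Theta(X)=\sum_{u,v}\frac{\mu(u)X(u)\overline{X(v)}}{v}\,s(v/u).
\]

\begin{proposition}\label{prop:resonance}
There is a choice of $X$ for which $|\Theta(X)|\gg\log y$.
\end{proposition}

\begin{proof}
Let $A$ be a large absolute constant, to be fixed in Step 2. Define $Y$ by $y=Y^{2A+20}$, and put $\ell=\log Y$. Fix a non-zero real smooth function $w$ supported in $[0,1]$. Let
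\[
f(\xi)=w(\xi/\ell)e^{\xi/2}s(e^\xi),\qquad g(\xi)=w(\xi/\ell)e^{-\xi/2}s(e^\xi),
\]
and write $\widehat f(t)=\int f(\xi)e^{-it\xi}\dee\xi$.

\medskip\noindent{\it Step 1: reduction to an integral of an Euler product.} We claim that
\begin{equation}\label{eq:fg}
\widehat f(t)\ll1,\qquad(\widehat f\,)'(t)\ll\ell,\qquad\int_\R|\widehat g|\ll\ell,\qquad\int_{|t|>Y^2}|\widehat g|\ll1,\qquad\int_\R fg\gg\ell .
\end{equation}
With $x=e^\xi$, the transforms $\widehat f$ and $\widehat g$ are combinations of the integrals
\[
\int w\Big(\frac{\log x}\ell\Big)x^{-\sigma}e^{i(\pm\pi x/2-t\log x)}\dee x,
\]
where $\sigma=1/2$ and $\sigma=3/2$, respectively. Split these into dyadic ranges $N\le x<2N$. When $|t|/10\le N\le10|t|$, the second derivative test bounds the contribution by $O(N^{1/2-\sigma})$. Otherwise the first derivative test gives $O(N^{-\sigma}/(1+|t|/N))$. Summing over $N$, we get $\widehat f(t)\ll1$ and $\widehat g(t)\ll1/(1+|t|)$. Replacing $w(\xi)$ by $\xi w(\xi)$ gives the bound for $(\widehat f\,)'$. We also have $|\widehat g(t)|\le\|g''\|_1/t^2\ll Y^{3/2}/t^2$, and the two bounds for the integrals of $|\widehat g|$ follow. Lastly, $\int fg=\frac\ell2\int w^2+O(1)$. This proves \eqref{eq:fg}.

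Let $\Theta_w(X)$ be the sum $\Theta(X)$ with the additional weight $w(\log(v/u)/\ell)$. By Fourier inversion, it is an integral of the values of $\Theta$ at the twists $n\mapsto X(n)n^{-i\tau}$, against a measure of total variation $O(1)$. So it suffices to find $X$ with $|\Theta_w(X)|\gg\ell$. Fourier inversion for $g$ gives
\begin{equation}\label{eq:Euler}
\Theta_w(X)=\frac1{2\pi}\int_\R\widehat g(t)\prod_{p\le y}U_p(t)\dee t,\qquad U_p(t)=\frac{1-X(p)p^{-1/2-it}}{1-\overline{X(p)}p^{-1/2+it}} .
\end{equation}
Note that $|U_p(t)|=1$.

\medskip\noindent{\it Step 2: the primes $p\le Y$.} Let $U_0=\prod_{p\le Y}U_p$ and $r=\widehat f\,U_0$. Choose the values $X(p)$ with $p\le Y$ independently and uniformly on the unit circle. The variables $U_p'(t)/U_p(t)$ are then independent, with mean $0$ and variance $O((\log p)^2/p)$. Hence $\E|r'(t)|\ll\ell$ for all $t$.

Fix a Schwartz function $K$ with $\int K=1$ and with $\widehat K$ supported in $[-1,1]$. Let $r_1$ be the convolution of $r$ with $t\mapsto A\ell K(A\ell t)$. Then $r_1\ll1$ and $\E|r_1(t)-r(t)|\ll1/A$. So we may fix the $X(p)$ with $p\le Y$ in such a way that $\int|\widehat g|\,|r_1-r|\ll\ell/A$. By Plancherel's theorem and \eqref{eq:fg},
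\begin{equation}\label{eq:main}
\Big|\int_\R\widehat g\,U_0\,\overline{r_1}\Big|=2\pi\int_\R fg+O(\ell/A)\gg\ell
\end{equation}
when $A$ is large enough. We now fix $A$. We can write $\overline{r_1(t)}=\int f_1(\xi)e^{it\xi}\dee\xi$ with $f_1$ supported in $[-A\ell,A\ell]$. Moreover, $\|f_1\|_2\ll\|f\|_2\ll Y^{1/2}$, so that $\|f_1\|_1\le Y$ for large $y$.

\medskip\noindent{\it Step 3: the primes $Y<p\le y$.} Let $\eps\in(0,1)$ be a small constant, let $\theta_1,\theta_2\in[0,1]$, and put $\Omega=(A+20)\ell$. Then
\[
D(t)\coloneqq\eps e^{i\Omega t}\big(e(\theta_1)+e(\theta_2)\overline{r_1(t)}\big)=\int e^{it\xi}\dee\nu(\xi)
\]
for a complex measure $\nu$ on $[20\ell,\log y]$ of total variation at most $2Y$. Partition this interval into intervals $J$ with lengths between $Y^{-4}$ and $2Y^{-4}$. When $\log p\in J$, set
\[
m_p=\frac{\sqrt p\;\nu(J)}{\#\{p'\text{ prime}:\log p'\in J\}},
\]
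and set $m_p=0$ for the other primes in $(Y,y]$. Since $m_p\neq0$ only when $p\ge Y^{20}$, the estimate \eqref{eq:Ingham} applies and gives $m_p\ll Y^5p^{-1/2}\log y\ll Y^{-4}$. By construction,
\[
\sum_{Y<p\le y}m_pp^{-1/2+it}=D(t)+O(1/Y)\qquad(|t|\le Y^2).
\]

Now choose the values $\zeta_p=\overline{X(p)}$ for $Y<p\le y$ independently, with density $1+2\operatorname{Re}(\overline{m_p}\zeta)$ on the unit circle. Thus $\E\zeta_p=m_p$, and $\E\zeta_p^j=0$ for $j\ge2$. Expanding $U_p$ in a geometric series, we find that
\begin{align*}
\E\,U_p(t)&=\Big(1-\frac1p\Big)\big(1+m_pp^{-1/2+it}\big)-\overline{m_p}\,p^{-1/2-it}\\
&=\Big(1-\frac1p\Big)\exp\Big(2i\operatorname{Im}\big(m_pp^{-1/2+it}\big)+O\big(|m_p|/p\big)\Big).
\end{align*}
Let $b=\prod_{Y<p\le y}(1-1/p)$, so that $b\gg1$. It follows from \eqref{eq:fg} and \eqref{eq:Euler} that
\[
\E\,\Theta_w(X)=\frac b{2\pi}\int_\R\widehat g(t)U_0(t)e^{D(t)-\overline{D(t)}}\dee t+O(1).
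\]
Since $D(t)\ll\eps$, Taylor's theorem gives
\[
\int_0^1\!\!\int_0^1e(\theta_1-\theta_2)\,e^{D(t)-\overline{D(t)}}\dee\theta_1\dee\theta_2=-\eps^2\,\overline{r_1(t)}+O(\eps^3).
\]
Consequently,
\[
\max_X|\Theta_w(X)|\ge\frac b{2\pi}\Big(\eps^2\Big|\int_\R\widehat g\,U_0\,\overline{r_1}\Big|-O(\eps^3\ell)\Big)-O(1).
\]
By \eqref{eq:main}, this is $\gg\ell$ if $\eps$ is a sufficiently small constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $y=(\log Q)^{1/4}$, let $k$ be the number of primes up to $y$, and set
\[
\CB=\Big\{\prod_{p\le y}p^{e_p}:1\le e_p\le10k^2\Big\},\qquad
\CB_0=\Big\{\prod_{p\le y}p^{e_p}:4k\le e_p<10k^2\Big\}.
\]
For large $Q$ we have $\CB\subseteq[1,Q]$, and $\#\CB_0=(1-\frac2{5k})^k\#\CB\ge\frac12\#\CB$. Take $X$ as in Proposition \ref{prop:resonance}, and let $h\in\CB_0$. We insert the divisor sum formula for $c_q(h)$, with $d=h/v$ and $q=du$, to obtain
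\[
\frac1h\sum_{q\in\CB}X(q)c_q(h)s(h/q)=X(h)\sum_{\substack{u,v\\ v|h,\ hu/v\in\CB}}\frac{\mu(u)X(u)\overline{X(v)}}v\,s(v/u).
\]
The conditions of summation hold whenever $u$ is square-free and $\nu_p(v)<4k$ for all $p$. There are $2^k$ square-free $u$, and $\sum_v1/v\le2^k$. So the sum on the right is $\Theta(X)+O(k4^k2^{-4k})$, which has modulus $\gg\log y$. Hence the seminorm
\[
\|a\|_*=\Big(\sum_{h\ge1}\Big|\frac1h\sum_{q\in\CB}a_qc_q(h)s(h/q)\Big|^2\Big)^{1/2}
\]
satisfies $\|X\|_*^2\gg\#\CB\,(\log y)^2$. Splitting into the positive and negative parts of the real and imaginary parts, we get the same bound for some $a\in[0,1]^\CB$. By convexity, we may take $a=\un_\CS$ for some $\CS\subseteq\CB$. For $\psi=\frac14\un_\CS$, formula \eqref{eq:Parseval} and Mertens' estimate now give
\[
V(Q)\gg\#\CB\,(\log y)^2,\qquad\Psi(Q)=\frac{\#\CS}2\prod_{p\le y}\Big(1-\frac1p\Big)\asymp\frac{\#\CS}{\log y}.
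\]
Thus $V(Q)\gg\Psi(Q)(\log\log Q)^3$. Finally, $V(Q)\le(\#\CS)^2$, so $\Psi(Q)\gg(\#\CB)^{1/2}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CLT}]
We construct $\CS$ in stages, starting from $Q_0=0$. Suppose that $\CS\cap[1,Q_{j-1}]$ has been chosen. Take a set $\CS_0$ from Theorem \ref{thm:lower} whose cardinality $n$ is very large in terms of $j$ and $Q_{j-1}$. Let $N_0=\sum_{q\in\CS_0}\un_{\CA_q}$, and let $\Psi_0$ and $V_0$ be its mean and variance. We may assume that $\Psi_0,V_0\ge1$. We have $0\le N_0\le n$ and $V_0\gg\Psi_0(\log\log n)^3$.

Let $m=n^4$, and choose primes $p_1<\dots<p_m$ such that $p_1$ and all the ratios $p_{i+1}/p_i$ are very large. Add the disjoint sets $p_1\CS_0,\dots,p_m\CS_0$ to $\CS$, and let $Q_j$ be the largest element added. Since $\psi=1/4$ on all these denominators, $\CA_{qp_i}$ is obtained from $\{\alpha:p_i\alpha\in\CA_q\}$ by removing a set of measure $\lambda(\CA_q)/p_i$. By Weyl's criterion, the law of $(p_1\alpha,\dots,p_m\alpha)$ tends to the uniform law on $(\R/\Z)^m$ as the ratios tend to infinity. As $N_0$ is a step function, the count coming from the new denominators can therefore be made arbitrarily close, in law and in mean, to a sum of $m$ independent copies of $N_0$.

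Put $\sigma_j^2=mV_0$. By the Berry--Esseen theorem, the distribution function of that sum, once centred and divided by $\sigma_j$, is within $O(n/\sigma_j)=O(1/n)$ of the Gaussian one. The earlier denominators change $N$ and $\Psi$ by at most $Q_{j-1}$, which is $o(\sigma_j)$ and $o(m\Psi_0)$. This proves the convergence in distribution. Lastly, $\Psi(Q_j)\asymp m\Psi_0$ and $n^4\le m\Psi_0\le n^5$. So $\Psi(Q_j)\to\infty$ and $\sigma_j^2\gg\Psi(Q_j)(\log\log\Psi(Q_j))^3$.
\end{proof}

\end{document}
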